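\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\begin{frontmatter}
\title{Excitable Dynamics with Time Delay: a Comparison Theorem for Spike Trains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Simulations of a subcritical Hopf oscillator with delayed quadratic feedback indicate that delay enhances spiking. We prove this in the near-threshold limit, for an arbitrary slow stimulus and for each noise path. The spike times converge to the zeros of a Schr\"odinger equation with Planck constant $1-\tau/\tau_*$, where $\tau_*\approx6.545$ is explicit. For every delay $0<\tau<\tau_*$, the delayed neuron is active between any two spikes of the undelayed one. Whenever the spike orbit returns to the saddle-node, which we prove for small delays, every spike is advanced. Under periodic forcing and white noise, the limiting interspike interval distribution decays geometrically, at a rate that increases strictly with the delay and does not depend on bistability.
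\end{abstract}
\begin{keyword}
Excitability \sep time delayed feedback \sep interspike intervals \sep Sturm comparison
\PACS 05.45.-a \sep 02.30.Ks \sep 02.50.Ey
\end{keyword}
\end{frontmatter}

\section{INTRODUCTION}

An excitable system stays near rest under a weak input and answers a slightly stronger one with a large excursion, called a spike. In an important class of neurons this happens because the rest state lies near a \textit{saddle-node on a limit cycle} (SNLC) bifurcation \cite{izh}. When such a neuron receives a periodic stimulus and noise, it skips a random number of periods between spikes. Its interspike interval (ISI) histogram then consists of a sequence of decaying peaks.

Sethia and Sen \cite{ss} simulated a model of this kind with delayed self-feedback. Comparing the delays $\tau=0$ and $\tau=0.5$, they found more frequent spikes, bursts, and a faster decay of the histogram. They attributed these changes to the bistability that appears when the SNLC is replaced by a saddle separatrix loop. A companion paper \cite{ss2} placed the onset of bistability at $\tau\approx0.3759$, and saw enhanced noise-free bursting already at $\tau=0.3$. Later work on related models has treated delay induced multistability \cite{has}, periodic firing with pulse feedback \cite{lk}, and an idealized point process for stochastic bursts \cite{zp}. Closest to the present work, Schwartz et al.\ \cite{sbcd} formally derived weak-noise switching exponents for delay systems near a saddle-node, and Lingala \cite{lin} approximated stochastic delay equations near an instability by equations without delay. To our knowledge, the enhancement seen in \cite{ss} has not been proved, and none of these results orders individual spike times according to the delay.

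Here we prove such an ordering near threshold. It holds for each realization of the noise, and it requires neither small delay, weak noise relative to the barrier, nor bistability. We first extend the Ermentrout--Kopell reduction \cite{ek} to a delay equation with rough input, following the solution through its spikes. The limit is the quadratic integrate-and-fire neuron, whose noisy and finite-reset versions are well known \cite{izh,llb}. Its link with a random Schr\"odinger equation goes back to \cite{fl,hal}. The delay turns out to enter as the spectral parameter, so that Sturm's comparison principle applies. We then determine how the delay acts on the ISI statistics.

The model of \cite{ss}, with the parameter values $\omega=1$ and $b=-1/2$ of \cite{ss,ss2}, is
\begin{equation}
\dot z=G(|z|^2)z-kz^2(t-\tau)+f(t),\qquad G(s)=s-s^2+i(1-s/2). \label{model}
\end{equation}
We begin with the bifurcation analysis for $f=0$. A nonzero equilibrium with $|z|^2=s$ satisfies $kz=G(s)$, and hence
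\[
k^2=K(s):=|G(s)|^2/s=s^3-2s^2+\tfrac54s-1+s^{-1}.
\]
The function $K$ is strictly convex, and $K'(1.1825)<0<K'(1.1826)$. Its minimum point $s_c$ gives a saddle-node $z_c=G_c/k_c$, where $G_c=G(s_c)$ and $k_c=\sqrt{K(s_c)}\approx0.42506$.

Put $z=z_c(1+x)$. At $k=k_c$ the linear part of the equation is $Ax(t)+Bx(t-\tau)$, where
\[
Ax=G_c(q\re x+x),\qquad Bx=-2G_cx,\qquad q=2s_cG'(s_c)/G_c.
\]
The condition $K'(s_c)=0$ says that $\re q=1$; in fact $q\approx1+7.37i$. Define $p(x)=\re(\bar G_cx)/(2s_c^2)$. Then $(A+B)q=0$ and $p\circ(A+B)=0$, and $\bar q=2-q$ gives $p(q)=1$. The quadratic terms, evaluated on the constant function $q$, equal $\frac12G_cq|q|^2-4s_c^2$. Applying $p$ gives
\[
\alpha=6s_c^2-6s_c+\tfrac54\approx2.545 .
\]
The delay will enter through
\begin{equation}
\gamma=1+\tau p(Bq)=1-\frac{\tau}{\tau_*},\qquad
\tau_*=\frac{s_c}{k_c^2}\approx6.545,\qquad a(\tau)=\frac{\alpha}{\gamma^2}. \label{gamma}
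\end{equation}

For $\gamma\ne0$, a history $x_t\in C[-\tau,0]$ has the decomposition
\begin{equation}
x_t=\gamma^{-1}c(t)q+v_t,\qquad c(t)=p\Big(x(t)+B\int_{t-\tau}^tx(t')\,dt'\Big). \label{split}
\end{equation}
When zero is a simple characteristic root and the other roots are stable, there is a one-dimensional centre manifold, on which $\dot c=ac^2+O(c^3)$ \cite{hvl,diek}. Let $\Gamma=\Gamma^\tau$ be the solution that leaves $x=0$ along its branch $c>0$. We call it the spike orbit.

The return of $\Gamma$ is \textit{central} if $\Gamma\to0$ as $t\to+\infty$ with $c<0$ and $\|v_t\|=o(|c|)$. This is the SNLC case. The return is \textit{fast} if $\Gamma\to0$ exponentially. This is the saddle-node loop at which an SNLC gives way to bistability.

\medskip\noindent\textbf{Proposition 1.}
\textit{(a) For $0\le\tau<\tau_*$, zero is a simple characteristic root at the saddle-node and all other roots have negative real part. For $\tau>\tau_*$ there is a positive root.}

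\textit{(b) There is $\tau_1>0$ such that, for $0\le\tau<\tau_1$, the spike orbit winds once around $z=0$ and returns centrally.}

\medskip\noindent\textit{Proof.} (a) Let $E=2e^{-\lambda\tau}-1$. The matrix $A+Be^{-\lambda\tau}$ has trace $\re(G_cq)-2E\re G_c$ and determinant $|G_c|^2E(E-1)$. The characteristic function is therefore $\lambda[\lambda+2s_c^2\chi(\lambda\tau)]$, where
\[
\chi(u)=1+\frac{2(s_c-1)}{s_c}(1-e^{-u})-\frac{\tau}{\tau_*}h(u),\qquad
h(u)=\frac{(2e^{-u}-1)(1-e^{-u})}{u}.
\]
We claim that, for real $v$,
\[
\re h(iv)=\frac{\sin v\,(4\cos v-3)}{v}\le1+0.3(1-\cos v).
\]
Both sides are even. The left side is at most $1$ if $0\le v\le\pi$, and at most $3/\pi$ if $v\ge\pi$ and $\cos v\ge0$. In the remaining case the right side exceeds $1.3$. Writing $v=\pi+u$, the left side is then
\[
\frac{2\sin2u+3\sin u}{\pi+u}\le\frac{2+3\min(u,1)}{\pi+u}\le\frac5{\pi+1}<1.3 .
\]
Since $2(s_c-1)/s_c>0.3$, the claim gives $\re\chi\ge\gamma>0$ on the imaginary axis when $\tau<\tau_*$. As $\chi$ is bounded and analytic on the right half-plane, the bound holds there too. This proves the first assertion. For $\tau>\tau_*$, the function $\lambda+2s_c^2\chi(\lambda\tau)$ is negative at $0$ and positive for large $\lambda$.

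(b) We treat $\tau=0$ here. The extension to small delays is Step 5 of the proof of Theorem 2. With $z=re^{i\phi}$,
\[
\dot r=r^2(r-r^3-k_c\cos\phi),\qquad \dot\phi=1-r^2/2-k_cr\sin\phi .
\]
We take $\phi\in\mathbb R$ and construct a trapping region between two consecutive copies $F_0,F_1$ of the saddle-node. These lie at $\phi_c=\arg z_c\approx2.057$ and at $\phi_c+2\pi$.

Let $d=0.65$ and $\eta_c=\sqrt{s_c-d^2}\approx0.8718$. Define $\vartheta\approx1.127$ by $z_c=e^{i\vartheta}(d+i\eta_c)$. Then $k_ce^{i\vartheta}=G_c/(d+i\eta_c)=k_1+ik_2$, with $0.1825<k_1<0.1829$ and $0.3837<k_2<0.3840$. On the line $z=e^{i\vartheta}(d+i\eta)$ the normal velocity is
\[
\Pi(\eta)=\re(e^{-i\vartheta}\dot z)=b_0+b_1\eta+b_2\eta^2+\eta^3(\tfrac12-d\eta),
\]
where
\begin{align*}
b_0&=d^3(1-d^2)-k_1d^2>0.081,\\
b_1&=2k_2d-1+d^2/2\in(-0.29,0),\\
b_2&=d(1-2d^2)+k_1\in(0.283,0.284).
\end{align*}
Since $b_1^2<4b_0b_2$, we have $\Pi>0$ on $[0,3/4]$. On $[3/4,\infty)$ the function $\Pi$ is strictly concave, and $\Pi(\eta_c)=0$. Thus $\Pi>0$ on $[0,\eta_c)$ and $\Pi<0$ beyond $\eta_c$.

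Let $\mathcal R$ be the region bounded by the following arcs. Except at $F_0$ and $F_1$, the flow crosses each arc strictly inward.
\begin{enumerate}
\item The ray $\phi=\phi_c$ from $F_0$ down to $r=0.7$. Here $\dot\phi>0$.
\item The circle $r=0.7$ up to $\phi=2\pi-0.58$. Here $r-r^3=0.357>k_c\cos\phi$.
\item The curve $dr/d\phi=-b_3(k_c\cos\phi-0.355)$ for $|\phi-2\pi|\le0.58$, with $b_3$ chosen so that it ends at $r=0.65$. The bracket is positive and its integral is less than $0.055$, so $b_3>0.9$. On this curve $\dot r>-0.49(k_c\cos\phi-0.355)$ and $\dot\phi>0.59$. The crossing is inward because $0.9\cdot0.59>0.49$.
\item The circle $r=0.65$ up to $\phi=2\pi+\vartheta$, where $\dot r>0$, followed by the segment $0\le\eta\le\eta_c$ ending at $F_1$, where $\Pi>0$.
\item The ray $\phi=\phi_c+2\pi$ from $F_1$ up to $r=2$. Here $\dot\phi<0$.
\item The circle $r=2$, where $\dot r<0$, back to the half-line $\eta>\eta_c$ issuing from $F_0$, and then that half-line, where $\Pi<0$.
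\end{enumerate}
In the coordinate $x$, the corner of $\mathcal R$ at $F_0$ is the convex sector spanned by $-1$ and $\eta_c+id$. It contains $q$ in its interior, so $\Gamma$ enters $\mathcal R$. Since $G_c\approx-0.216+0.409i$, the functional $p$ is positive on both spanning vectors. The corner at $F_1$ is the opposite sector.

An orbit converging to the saddle-node is tangent either to the line $p=0$ or to $-q$. Hence no nonconstant orbit in $\mathcal R$ converges to $F_0$. The corner at $F_1$ lies strictly inside the nodal sector, so all points of $\mathcal R$ near $F_1$ converge to it along $-q$. The region is simply connected and has no interior equilibrium, so it contains no periodic orbit. By the Poincar\'e--Bendixson theorem, $\Gamma$ converges to $F_1$ along $-q$. \hfill$\Box$

\medskip
We turn to the driven neuron. With a small parameter $\delta$ and the slow time $T=\delta t$, we take
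\begin{equation}
k=k_c+\delta^2\kappa,\qquad \int_0^tf(t')\,dt'=\delta J(\delta t). \label{scaling}
\end{equation}
Here $J$ is \textit{any continuous function} with $J(0)=0$, and (\ref{model}) is read as an integral equation. The input $f=\varepsilon e^{i\Omega t}+\sqrt{2D}\,\xi(t)$ of \cite{ss} has this form when $\varepsilon=\delta^2\varepsilon_0$, $\Omega=\delta\Omega_0$ and $D=\delta^3D_0$. In that case
\[
J(T)=\varepsilon_0\int_0^Te^{i\Omega_0T'}dT'+\sqrt{2D_0}\,W(T),
\]
with $W$ a Brownian motion. In this scaling the distance to threshold, the stimulus and the noise all act at the same order.

The initial history is $x=\delta u_0q+o(\delta)$, with $u_0\le0$. We set
\[
j(T)=p\big(J(T)/z_c\big)-\mu T,\qquad \mu=\kappa k_c/(2s_c).
\]
For $\kappa>0$, the choice $u_0=-\sqrt{\mu/\alpha}$ corresponds to starting at rest.

The \textit{reduced neuron} is
\begin{equation}
dY=aY^2\,dT+dj,\qquad Y(0)=\gamma u_0 . \label{qif}
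\end{equation}
It spikes when $Y$ reaches $+\infty$, and is then reset to $R\in[-\infty,\infty)$. Its spike times are $T_1,T_2,\dots$, with $T_n=\infty$ if there is no $n$th spike. The substitution $Y=\tan\theta+j$ gives an ordinary differential equation with continuous coefficients,
\begin{equation}
\frac{d\theta}{dT}=a\Psi(\theta,T),\qquad \Psi=(\sin\theta+j(T)\cos\theta)^2 . \label{theta}
\end{equation}
Spikes are the crossings of $\pi/2$ modulo $\pi$, where $\Psi=1$. For $R=-\infty$ the angle is continuous, while a finite reset moves it forward by less than $\pi$. For $R=-\infty$, the substitution $Y=-\psi'/(a\psi)$ also identifies the spikes with the zeros of a solution of
\[
(1-\tau/\tau_*)^2\psi''+\alpha j'\psi=0,
\]
with $j'$ understood as a distribution.

Fix $\rho>0$, independently of $\delta$. We call a solution of (\ref{model}) \textit{active} at time $T$ if $|x(T/\delta)|\ge\rho$. By contrast, subthreshold fluctuations have size $O(\delta)$.

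\medskip\noindent\textbf{Theorem 2.}
\textit{Let $0\le\tau_0<\tau_*$ and $\tau=\tau_0+\delta\zeta\ge0$, with $\zeta$ fixed. Take $a$ and $\gamma$ in (\ref{qif}) at $\tau_0$. There is $\rho_0>0$, depending only on $\tau_0$, such that the following hold for every $\rho\le\rho_0$ and every continuous $J$ as $\delta\to0$.}

\textit{(a) The first active time converges to $T_1$.}

\textit{(b) Suppose that the reduced neuron, started from $-\infty$ at time $S$, spikes in $(S,S')$. Then for small $\delta$ every solution of (\ref{model}), whatever its history, is active at some time in $[S,S']$.}

\textit{(c) Suppose that the return at $\tau_0$ is central or fast. Put $R=-\infty$ in the first case and $R=M\zeta$ in the second, where $M$ is a constant depending only on $\tau_0$. For each $T$ that is not a spike time, there are times $t_n$ with $\delta t_n\to T_n$ and}
\[
\sup_{0\le t\le T/\delta}\Big|x(t)-\sum_{T_n<T}\Gamma^{\tau_0}(t-t_n)\Big|\longrightarrow0 .
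\]

\medskip
The main result follows from this reduction. By Proposition 1, it always applies with $\tau'=0$.

\medskip\noindent\textbf{Theorem 3.}
\textit{Let $0\le\tau'<\tau<\tau_*$, with central return at $\tau'$. Give the two neurons the same $\kappa$, $u_0$ and $J$. Let $T_n'$ and $T_n$ be their reduced spike times.}

\textit{(a) If $T_1'<\infty$, then $T_1<T_1'$. Thus, for small $\delta$, the neuron with the longer delay becomes active first.}

\textit{(b) If $T'_{n+1}<\infty$, then for small $\delta$ it is active at some time strictly between the $n$th and $(n+1)$th spikes of the other neuron.}

\textit{(c) If the return at $\tau$ is central or fast, in particular if $\tau<\tau_1$, then $T_n<T_n'$ for every $n$ with $T_n'<\infty$. This holds for every value of the reset at $\tau$.}

\medskip
In the original time units the advance is of order $1/\delta$, the same order as the interspike interval itself.

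For the statistics, suppose that
\begin{equation}
j(T)=\int_0^Tg(T')\,dT'+\sigma W(T),\qquad\sigma>0, \label{noise}
\end{equation}
where $g$ is continuous with period $P$ and nonpositive mean, and $W$ is a real Brownian motion. This includes the input of \cite{ss} for $\kappa\ge0$; there $\sigma>0$ because $\cos2\phi_c\ne0$. For a reduced neuron reset to $-\infty$ at time $S$, let $H_n$ be the probability that the next ISI lies in $((n-\frac12)P,(n+\frac12)P]$. This is the mass of the histogram around the $n$th multiple of the period.

\medskip\noindent\textbf{Theorem 4.}
\textit{For the reduced neuron with input (\ref{noise}) and $0\le\tau<\tau_*$, the following hold.}

\textit{(a) The probability of no spike during a time $T$ is $\exp[-\Lambda(\tau)T+o(T)]$, with $0<\Lambda(\tau)<\infty$. The rate is the same for every starting time and every starting value in $[-\infty,\infty)$. In particular, it does not depend on the reset.}

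\textit{(b) The ratios $H_{n+1}/H_n$, $n\ge1$, are nonincreasing and converge to $e^{-\Lambda(\tau)P}$.}

\textit{(c) The rate $\Lambda$ is a convex function of $(1-\tau/\tau_*)^2$ and is strictly increasing in $\tau$. Moreover, $\Lambda(\tau)\ge\Lambda(0)+C_1\tau$ for some $C_1>0$.}

\textit{(d) For $R=-\infty$, the long-time firing rate $\nu(\tau)$ exists almost surely, is nonrandom, and is strictly increasing in $\tau$. A finite reset can only increase the spike count.}

\medskip
By Theorem 2, parts (a) and (c) describe the limiting first-spike latency of (\ref{model}) for every $\tau<\tau_*$. They describe its limiting ISI law whenever the return is central or fast. Parts (b) and (d) add the finer description for a central return.

The mechanism is the loss of damping, measured by $\gamma$, along the slow direction at the saddle-node. We now make this precise.

\medskip\noindent\textit{Proof of Theorem 2.}
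We work on a bounded interval of slow time. Constants $C$ are independent of the input and uniform for $\tau$ near $\tau_0$. Terms $O(\cdot)$ and $o(\cdot)$ may depend on the input. Put $\ell=(\log\delta)^2$, so that $\delta\ell\to0$ and $e^{-\beta\ell}=o(\delta)$ for every $\beta>0$.

\textit{Step 1: the stable component.} The equation for $x$ is
\[
dx=[Ax(t)+Bx(t-\tau)+N(t)]\,dt+dI,\qquad I=\delta J(\delta t)/z_c-\delta^2\kappa z_ct,
\]
where $|N|\le C\|x_t\|^2+O(\delta^2)\|x_t\|$ for small $x$. From (\ref{split}), $dc=p(N)\,dt+p(dI)$. Hence $y=c-\delta j(\delta t)$ is continuously differentiable, with $\dot y=p(N)$.

By Proposition 1(a), the fundamental solution of the linear equation is $\gamma^{-1}qp$ plus an exponentially decaying remainder \cite{hvl}. The variation of this remainder on unit intervals also decays exponentially. The oscillation of $I$ on unit intervals is uniformly $o(\delta)$. Integration by parts therefore shows that $I$ contributes $o(\delta)$ to $v_t$.

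Variation of constants from any time $t_0$ now gives $\|v_t\|\le w(t)$, where
\[
\dot w=-\beta w+C|N|+o(\delta),\qquad w(t_0)=C\|v_{t_0}\|+o(\delta),
\]
with $\beta>0$. Put $m=(y^2+\delta^2)^{1/2}$. As long as $\|x_t\|\le\rho_0$, we have $m+w\le C\rho_0+o(1)$ and $\|x_t\|\le C(m+w)+O(\delta)$. Consequently
\begin{gather}
|\dot y|\le C(m^2+w^2)+O(\delta^2),\qquad \dot w\le-\beta w+C(m^2+w^2)+o(\delta), \label{ineq}\\
|\dot y-a(\tau)(y+\delta j)^2|\le C\|x_t\|\big(\|x_t\|^2+w+O(\delta^2)\big). \label{quad}
\end{gather}
Choose $L$ large and then $\rho_0$ small. By (\ref{ineq}), $U=w-Lm^2$ satisfies $\dot U\le-\beta U/2+o(\delta)$. Therefore
\begin{equation}
w(t)\le Lm(t)^2+w(t_0)e^{-\beta(t-t_0)/2}+o(\delta). \label{settle}
\end{equation}
Call the solution \textit{settled} while $\|x_t\|\le\rho_0$ and $w\le Lm^2+o(\delta)$. Any solution that stays in this neighbourhood is settled after a time $\ell$. If $v_{t_0}=o(\delta)$, it is settled immediately.

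\textit{Step 2: passage through the saddle-node.} Let $\theta_\delta=\arctan(y/\delta)$, so that $d\theta_\delta/dT=\dot y/m^2$. For a settled solution, (\ref{quad}) gives
\begin{equation}
\Big|\frac{d\theta_\delta}{dT}-a\Psi(\theta_\delta,T)\Big|\le Cm+o(1). \label{approx}
\end{equation}
Reduce $\rho_0$ so that $Cm\le a/4$. Where $|y|\ge\sqrt\delta$, the angle is within $\sqrt\delta$ of $\pm\pi/2$ and increases at a rate at least $a/2$. Each of these two regions is thus crossed at most once, in slow time $O(\sqrt\delta)$. Elsewhere the right side of (\ref{approx}) is $o(1)$. The error therefore has integral $o(1)$. By Gronwall's inequality, $\theta_\delta$ is uniformly close to the solution of (\ref{theta}) with the same initial value.

On $[0,T]$ with $T<T_1$, this gives $y=O(\delta)$ and $x=O(\delta)$. The solution cannot remain inactive for a fixed slow time beyond $T_1$, because $\theta_\delta<\pi/2$ whereas $\theta$ crosses $\pi/2$. This proves (a).

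If (b) failed along a sequence $\delta\to0$, a subsequence of the angles would converge to a solution of (\ref{theta}) with values in $[-\pi/2,\pi/2]$ on $[S,S']$. This solution would dominate the one starting from $-\pi/2$, which exceeds $\pi/2$ before $S'$. The contradiction proves (b).

\textit{Step 3: departure.} Fix $\rho_1>0$ much smaller than $\rho_0$. Normalize $\Gamma^\tau$ by $c_\Gamma(0)=\rho_1$, and let $t_1$ be the first time at which $c=\rho_1$. By Step 2, $\delta t_1\to T_1$, and the solution is settled up to $t_1$.

Compare $x(t_1+t)$ with $\Gamma^\tau(t)$ on $[-\ell,0]$. Their centre coordinates differ by $e+o(\delta)$, where
\[
e(t)=y(t_1+t)+\delta j(\delta t_1)-c_\Gamma(t),\qquad e(0)=0 .
\]
The nonlinear terms have Lipschitz constant $C\rho_0$. As in Step 1, the difference of the stable components has a majorant $\tilde w$, with
\[
|\dot e|\le C\rho_0(|e|+\tilde w)+o(\delta),\qquad
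\dot{\tilde w}\le-\beta\tilde w+C\rho_0(|e|+\tilde w)+o(\delta).
\]
For small $\rho_0$, the function $U=\tilde w-|e|$ satisfies $\dot U\le-\beta U/2+o(\delta)$ almost everywhere on the set where it is positive. It is bounded at $t=-\ell$. Hence $\tilde w(0)=o(\delta)$, that is,
\begin{equation}
\|x_{t_1}-\Gamma^\tau_0\|=o(\delta). \label{exit}
\end{equation}

The same estimate compares two spike orbits. Indeed, $\Gamma^{\tau_0}$ solves the equation with delay $\tau$, and satisfies its normalization, up to errors $O(|\tau-\tau_0|)$. Thus $\Gamma^\tau\to\Gamma^{\tau_0}$ on bounded time intervals, including when $\tau_0=0$. It follows that $x(t_1+\cdot)\to\Gamma^{\tau_0}$ on bounded intervals.

\textit{Step 4: central return.} Fix a small $\epsilon_1>0$, and then a much smaller $\rho_2>0$. Consider the region
\[
-\rho_2\le y\le-\sqrt\delta,\qquad w\le\epsilon_1m .
\]
In it, (\ref{quad}) gives $ay^2/2\le\dot y\le2ay^2$. On the boundary $w=\epsilon_1m$, (\ref{ineq}) gives
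\[
\frac{d}{dt}(w-\epsilon_1m)\le-\beta\epsilon_1m+Cm^2+o(\delta)<0 .
\]
So the region can be left only through $y=-\sqrt\delta$.

Suppose that the return is central. By Step 3, for any sufficiently large fixed $t_e$, the solution lies in this region at time $t_0=t_1+t_e$, with $y$ bounded away from zero. It reaches $y=-\sqrt\delta$ after a further time of order $\delta^{-1/2}$. This is much longer than $\ell$ and much shorter than $1/\delta$. The solution is then settled, with $\theta_\delta=-\pi/2+o(1)$, at slow time $T_1+o(1)$. Step 2 restarts with the reset $R=-\infty$.

Induction gives $\delta t_n\to T_n$. Between $t_n+t_e$ and $t_{n+1}-t_e$, the coordinate $y$ increases wherever $|y|\ge\sqrt\delta$. Hence $|x|\le C(|c_\Gamma(t_e)|+|c_\Gamma(-t_e)|)+o(1)$ there, and likewise before the first spike and after the last. Letting $t_e\to\infty$ proves (c) for a central return.

\textit{Step 5: completion of Proposition 1(b).} Apply Step 4 with no input and $\delta=0$. A solution entering the region has $y\to0$ with $-y$ of order $1/t$. By (\ref{settle}), it has $w=O(y^2)$, so its return is central. Entry into the interior of the region persists under small changes of $\tau$, by Step 3. Thus the delays with central return form a relatively open set, on which the winding number is locally constant. This set contains $0$.

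\textit{Step 6: fast return.} Here $\tau_0>0$. After rescaling time by $\tau$, the delay becomes a smooth parameter of the equation. The centre manifold theorem with parameters \cite{diek} then shows that $\Gamma^\tau(t)$ is $C^2$ in $(\tau,t)$ on its outgoing part. Put $V=\partial_\tau\Gamma^\tau|_{\tau_0}$, and continue it by the variational equation. Since $\Gamma^{\tau_0}$ and its derivative decay exponentially,
\[
\dot V=AV(t)+BV(t-\tau_0)+O(e^{-\beta't})(1+\|V_t\|)
\]
for some $\beta'>0$. The fundamental solution is bounded, so Gronwall's inequality bounds $V$ and $\dot V$. The centre coordinate of $V$ consequently converges to a number $M$, and its stable component tends to zero.

The function $\tilde\Gamma=\Gamma^{\tau_0}+\delta\zeta V$ solves the unforced equation with delay $\tau$ up to a uniform error $O(\delta^2)$ on $t\ge0$. Let $\Delta=x(t_1+\cdot)-\tilde\Gamma$. Its initial history is $o(\delta)$, by (\ref{exit}). The oscillation of $I$ over a time $\ell$ is also $o(\delta)$. Thus, on $[0,\ell]$,
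\[
\|\Delta_t\|\le o(\delta)+C\int_0^t(\|\tilde\Gamma_{t'}\|+\|\Delta_{t'}\|)\,\|\Delta_{t'}\|\,dt' .
\]
The integral of $\|\tilde\Gamma_t\|$ over $[0,\ell]$ is bounded. Gronwall's inequality, applied as long as $\|\Delta_t\|\le\delta$, gives $\Delta=o(\delta)$ on the whole interval. At time $t_1+\ell$ we therefore have $c=\delta M\zeta+o(\delta)$ and $v=o(\delta)$. Step 2 restarts from $Y=M\zeta$, and (c) follows as in Step 4. \hfill$\Box$

\medskip\noindent\textit{Proof of Theorem 3.}
Let $\theta_1,\theta_2$ solve (\ref{theta}) with coefficients $a_1=a(\tau')<a_2=a(\tau)$. Their difference $E=\theta_2-\theta_1$ satisfies
\[
\frac{dE}{dT}=l(T)E+(a_2-a_1)\Psi(\theta_1,T),
\]
with $l$ locally bounded. Now $\Psi\ge0$ everywhere, and $\Psi=1$ at a spike. So if $E\ge0$ at some time, then $E\ge0$ afterwards, and $E>0$ at every later spike of $\theta_1$.

Initially $E\ge0$, because $u_0\le0$ and $\gamma$ decreases with the delay. Hence $T_n<T_n'$ for $R=-\infty$. A finite reset only moves $\theta_2$ forward and skips no spike level, so the inequality persists. Together with Theorem 2, this proves (a) and (c).

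For (b), start both angles from $-\pi/2$ at time $T_n'$. Then $\theta_2$ reaches $\pi/2$ strictly before $T'_{n+1}$. By continuity, the hypothesis of Theorem 2(b) holds on some $[S,S']\subset(T_n',T'_{n+1})$. \hfill$\Box$

\medskip\noindent\textit{Proof of Theorem 4.}
We use two facts repeatedly. Solutions of (\ref{theta}) with the same input preserve their order. Also, they depend continuously on $j$, and Wiener measure has full support. Any open condition on a bounded time interval that holds for some input therefore has positive probability.

\textit{Existence of the rate.} Let $Q(S,T)$ be the probability of no spike in $(S,T]$, starting from $-\infty$ at $S$. It is nondecreasing in $S$, nonincreasing in $T$, and invariant under a common shift by $P$. Comparison and independence of increments give
\[
Q(0,(n+n')P)\le Q(0,nP)\,Q(0,n'P).
\]
Hence $\Lambda=-\lim T^{-1}\log Q(S,S+T)$ exists and is independent of $S$. It is positive because $Q(0,P)<1$.

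Let $L$ be a multiple of $P$. Let $\mathcal E_L$ be the event that the solution from $Y(0)=0$ has no spike on $[0,L]$ and ends with $Y(L)<0$. Comparison gives $Q(0,nL)\ge\Prob(\mathcal E_L)^n$, so
\begin{equation}
\Lambda\le-L^{-1}\log\Prob(\mathcal E_L)<\infty . \label{upper}
\end{equation}

\textit{Part (b).} We use the path exchange of Karlin and McGregor \cite{km}. Start two independent copies from $-\infty$, the first at time $S$ and the second at $S+P$. Write $I_n=(S+(n-\frac12)P,S+(n+\frac12)P]$, and let $n\ge2$. With probability $H_{n+1}H_{n-1}$, their first spikes occur in $I_{n+1}$ and $I_n$ respectively.

On this event the second copy starts below the first and overtakes it, so they meet before either spikes. By the strong Markov property, exchanging the paths after their first meeting preserves their joint law. The exchange maps our event into the event that the spikes occur in $I_n$ and $I_{n+1}$ respectively, which has probability $H_n^2$. Thus $H_{n+1}H_{n-1}\le H_n^2$.

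All $H_n$ are positive, so the ratios decrease to a limit $\varrho$. Since $\sum_{i>n}H_i=Q(S,S+(n+\frac12)P)$, this limit is $\varrho=e^{-\Lambda P}$.

\textit{Part (a).} Summing $H_{n+1}\ge\varrho H_n$ and using monotonicity gives, for large $T$,
\[
Q(S+P,T)=Q(S,T-P)\le\varrho^{-2}Q(S,T).
\]
Write $Q^{Y}$ for the survival probability from a finite value $Y$. Choose $Y_*$ so negative that the solution started from $-\infty$ at $S$ has probability at most $\varrho^2/2$ of surviving to $S+P$ and lying below $Y_*$ at that time. Then
\[
Q(S,T)\le\tfrac12\varrho^2Q(S+P,T)+Q^{Y_*}(S+P,T),
\]
and so $Q^{Y_*}(S+P,T)\ge Q(S,T)/2$. From any finite $Y$ at time $S$, there is positive probability of lying below $Y_*$ at $S+P$ without having spiked. Therefore $Q^Y(S,T)$ lies between a positive multiple of $Q(S,T)$ and $Q(S,T)$ itself. This proves (a).

\textit{Part (c).} Regard $u=\gamma^2$ as a parameter in $(0,\infty)$, and write $\tilde\Lambda(u)$ for the rate. Starting from $Y(0)=0$, the function $Z=Y-j$ solves
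\[
Z'=\alpha(Z+j)^2/u,\qquad Z(0)=0 .
\]
The right side is jointly convex in $(Z,j,u)$. A convex combination of two solutions is thus a supersolution for the corresponding combination of $(j,u)$. It follows that the set of pairs $(u,W)$ with no spike on $[0,T]$ is convex.

Wiener measure is log-concave \cite{bor}: for open sets and $0<\lambda<1$,
\[
\Prob\big(\lambda\mathcal A+(1-\lambda)\mathcal B\big)\ge\Prob(\mathcal A)^\lambda\,\Prob(\mathcal B)^{1-\lambda}.
\]
Hence the survival probability is log-concave in $u$, and $\tilde\Lambda$ is convex. By comparison it is also nonincreasing.

As $u\to\infty$, we have $Y\to j$ uniformly on $[0,L]$. Therefore $\liminf\Prob(\mathcal E_L)\ge\Prob(j(L)<0)\ge1/2$. Since $L$ is arbitrary, (\ref{upper}) gives $\tilde\Lambda(u)\to0$. A positive convex function that tends to zero is strictly decreasing. Finally, convexity and $1-\gamma^2\ge\tau/\tau_*$ give
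\[
\Lambda(\tau)-\Lambda(0)\ge\frac{\tau}{\tau_*}\,[\tilde\Lambda(1)-\tilde\Lambda(2)].
\]

\textit{Part (d).} Let $\mathcal N_a(S,T)$ count the spikes in $(S,T]$, starting from $-\infty$ at $S$. It is superadditive by comparison. It is integrable, since $\Psi\le1+j^2$. Changing the starting value adds at most one spike, so its expectation grows at most linearly. The subadditive ergodic theorem \cite{king} gives a finite nonrandom rate.

Let $a_1<a_2$. Under a constant input $j'=g_0>0$, the ISI is $\pi/\sqrt{ag_0}$. Taking $g_0$ large shows that the event $\mathcal N_{a_2}\ge\mathcal N_{a_1}+3$ on one period has probability $p_0>0$. These events are independent for different periods.

Run the two neurons with the same input. A lead $\theta_2\ge\theta_1+n\pi$, with $n$ an integer, is never lost, because (\ref{theta}) is $\pi$-periodic. On a period where the event occurs, the guaranteed lead grows to $(n+1)\pi$: rounding $\theta_1$ up and $\theta_2$ down to spike levels at the start costs at most two of the three extra spikes. The law of large numbers now shows that the two firing rates differ by at least $p_0/P$. The assertion about finite resets follows by comparison, as in Theorem 3. \hfill$\Box$

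\medskip
These results separate two effects of the delay. The global effect is a change of the reset $R$. Without stimulus or noise, the reduced neuron is bistable when $R>\sqrt{\mu/a}$, and this is the source of multiple spikes proposed in \cite{ss}. The local effect is the increase of $a(\tau)$, which begins at $\tau=0$. By Theorem 4, near threshold the faster decay of the histogram is due entirely to the local effect.

For constant $g=-\mu<0$, the size of the local effect can be read from the classical formula \cite{llb,fl,hal}
\[
\frac1\nu=\sqrt{\frac{2\pi}{a\sigma^2}}\int_0^\infty
\exp\Big(\frac{2\mu u}{\sigma^2}-\frac{au^3}{6\sigma^2}\Big)\frac{du}{\sqrt u}.
\]
Laplace's method gives $-\sigma^2\log\nu\to\frac83\mu^{3/2}\alpha^{-1/2}(1-\tau/\tau_*)$ as $\sigma\to0$. The activation barrier thus falls linearly with the delay.

In conclusion, we have proved that delay enhances the excitability of the Hopf neuron near threshold, for every continuous integrated input and hence for each noise path. The comparison holds up to the delay $\tau_*$, beyond which the saddle-node acquires an unstable direction. The proofs of Theorems 2 and 3 use only the local structure of the saddle-node and the stated type of return. They therefore apply to other smooth delay systems with these properties and additive input, where the sign of $p(Bq)$ decides whether delay advances or postpones the spikes.

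The statements are asymptotic, with $\delta\to0$ taken before the long-time limit, and they give no error bound at the value $k=0.45$ simulated in \cite{ss}. We have also not computed $\tau_1$. The numerical results of \cite{ss2} suggest a central return up to $\tau\approx0.3759$ and a fast return at that value, but nothing proved here relies on them.

\end{document}
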